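# DMT of Multi-hop Networks with Arbitrary Flows: An Exact Reduction to Linear Deterministic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sreeram, Birenjith and Kumar found the maximum multiplexing gain (MMG) of a single-flow fading network by converting it into a linear deterministic network over a finite field. Their argument rests on the cut-set bound, which is not tight in general when there are several flows. We show that such a conversion exists for every full-duplex Gaussian network whose nodes know the channel. The topology, the flows and the gains are arbitrary, and the gains may become ill-conditioned as the SNR grows. Codes can be carried over in both directions, and the capacity regions agree to within $o(\log \mathrm{SNR})$.

It follows that the degrees-of-freedom region exists as a limit for every fixed channel, and depends only on the algebraic relations among the gains. For generic gains it equals the region under fast fading, so time variation never adds degrees of freedom. It also equals the limiting normalized capacity region of the same network over a large prime field.

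We then consider the diversity-multiplexing tradeoff (DMT) under Rayleigh fading. A linear tradeoff is achievable up to every point of the MMG region. The optimal DMT is expressed as a minimization over deterministic networks.

## I. Introduction

At high SNR, a wireless network is often studied through a noiseless linear network over a finite field. This substitution has so far been justified by solving both networks and comparing the answers. Here we justify it without solving either.

### A. Prior Work

*1) Networks with a Single Flow:* The DMT was introduced by Zheng and Tse [2]. Sreeram, Birenjith and Kumar [1] showed that the maximum diversity of each flow in a network is its min-cut. For a single unicast or multicast flow, they showed that the MMG is the min-cut rank. To do so they replaced the fading coefficients by elements of a prime field and lifted the resulting code. Avestimehr, Diggavi and Tse [3] proved that the cut-set bound for a single flow is achievable to within a constant, which gives the whole DMT.

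*2) Networks with Several Flows:* Cadambe and Jafar [4] showed that the time-varying $K$-user interference channel has $K/2$ degrees of freedom (DOF). Ergodic alignment [5] and opportunistic relaying [6] also rely on time variation. Motahari *et al.* [7] obtained $K/2$ for almost every fixed channel by Diophantine approximation. Shomorony and Avestimehr [8] treated the two-hop $K\times K\times K$ network in both settings.

The DOF of a fixed channel depends on the arithmetic of its gains. Etkin and Ordentlich [9] showed that it drops at rational gains. For the interference channel, Wu, Shamai and Verdú [10] gave a formula valid for almost all gains. Stotz and Bölcskei [11] gave explicit sufficient conditions for $K/2$.

*3) Deterministic Models:* The linear shift model of [3] approximates the two-user interference channel [12], but it fails already for multi-antenna links [3], [13]. Anand and Kumar [13] obtained a constant gap for relay and interference networks with a nonlinear model. Niesen and Maddah-Ali [14] used a finer linear model for the X channel. Finite-field counterparts of particular interference networks are studied in [15].

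### B. Setting and Channel Model

*1) Network Representation by a Graph:* A network has finitely many full-duplex nodes, each with any number of transmit and receive antennas. A link $e=(u,v)$ joins a transmit antenna $u$ to a receive antenna $v$ of another node. Cycles are allowed. The links are numbered $1,\dots,N$ and have gains $H=(h_1,\dots,h_N)\in\mathbb C^N$. At SNR $\rho$,
$$y_v=\sqrt\rho\sum_{e=(u,v)}h_ex_u+z_v. \tag{1}$$

*2) Assumptions:*

1. The noises are i.i.d. $\mathcal{CN}(0,1)$, and each antenna has average power at most $1$.
2. The gains are nonzero. They are constant in time unless stated otherwise.
3. There are $K$ flows. Each is an independent uniform message, available at some nodes and demanded by a nonempty set of other nodes.
4. All nodes know $H$ and share a random seed. A transmission may depend on these, on the node's messages, and on everything the node received earlier.

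In [1], each node knows the channels upstream of it. On a strongly connected network, this amounts to knowing $H$.

The capacity region $\mathcal C(H,\rho)\subset\mathbb R_+^K$ is the closure of the set of rate vectors achievable with vanishing average error probability. Logarithms are to base $2$. We write $\operatorname{dist}$ for the Hausdorff distance between regions in the maximum norm. All regions below are compact and closed under decreasing coordinates. Hence:

$(\star)$ If a sequence of regions converges to a region containing $r$, and $0\le t<1$, then all but finitely many of them contain $tr$.

### C. Results

The principal results are the following (see Table I).

1. At high SNR, every Gaussian network is equivalent to an explicit linear deterministic network on the same graph. This network does not depend on the flows.
2. For every fixed $H$, the region $\mathcal C(H,\rho)/\log\rho$ converges. The limit depends only on which integer polynomials vanish at $H$.
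3. Generic fixed gains, fast fading, and generic gains in a large prime field all give one region $\mathcal D$.
4. Under Rayleigh fading, $\mathcal D$ is the MMG region, and $d(tr)\ge1-t$ for all $r\in\mathcal D$.
5. The optimal DMT is determined by the deterministic networks in item 1.

**Table I: Summary of results, for any topology and any flows**

| Gains | Result | Reference |
|---|---|---|
| Arbitrary, varying with $\rho$ | Equivalent to a linear deterministic network | Theorem III.3 |
| Arbitrary, fixed | DOF region exists and is an algebraic invariant | Corollary IV.1 |
| Fast fading | Same region as generic fixed gains | Theorem IV.2 |
| Generic, in a prime field | Same region as generic fixed gains | Theorem IV.3 |
| Slow Rayleigh fading | Linear DMT; optimal DMT | Theorems V.1, V.2 |

These results are reductions. They do not compute the capacity region of a deterministic network with several flows, a problem that contains general wireline network coding.

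### D. Relation to Existing Literature

1. *The conversion in [1].* Theorem IV.3 shows that the type of deterministic network used in [1] gives the correct MMG region for arbitrary flows. The polynomial required not to vanish is larger than the product of cut determinants used there.
2. *Real interference alignment.* Signalling on monomials in the gains is due to [4], [7]. Decoding all their coefficients at a relay appears in [16]. We use many randomly scaled copies of a bounded constellation, which removes the need for a Diophantine condition. We also show that such constellations can simulate every other code.
3. *Existence of the DOF.* To our knowledge, the existence of the limit for every $H$ was open even for the three-user interference channel.
4. *Tools.* Running copies of a code in parallel is the stacking argument of [17]. Linear codes for decoding sums are used as in [18], and rejection sampling for channel simulation as in [19]. Valuations as limits of logarithmic absolute values go back to [20]. Their use with resolution of singularities in volume asymptotics is standard; see [21].

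### E. Outline

Section II collects basic results. Section III constructs the deterministic network and proves the equivalence. Section IV treats the MMG, and Section V the DMT.

## II. Basic Results for Networks with Several Flows

### A. Background

*1) Diversity-Multiplexing Gain Tradeoff:* Let the $h_e$ be i.i.d. $\mathcal{CN}(0,1)$. For $r\in\mathbb R_+^K$, put
$$P_{\rm out}(r,\rho)=\Pr\{r\log\rho\notin\mathcal C(H,\rho)\}.$$
Let $d(r)$ and $\bar d(r)$ be the lower and upper limits of $-\log P_{\rm out}(r,\rho)/\log\rho$. The MMG region is the closure of $\{r:d(r)>0\}$.

*2) Linear Deterministic Networks:* In a linear deterministic network $L$ over $\mathbb F_p$, antenna $u$ sends $x_u\in\mathbb F_p^a$ and antenna $v$ receives $\sum_{e=(u,v)}G_ex_u\in\mathbb F_p^b$. Its capacity region is $\mathcal C(L)$.

We also allow side messages. At time $t$, the transmitter of link $e$ may hand a discrete random variable $S_{e,t}$ to the receiver of $e$. A code of length $T$ must satisfy $\sum_t\mathsf H(S_{e,t})\le T\sigma_e$, where $\mathsf H$ denotes entropy. Call the resulting region $\mathcal C(L;\sigma)$; a scalar $\sigma$ means the same budget on every link. Put
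$$\mathcal C^+(L)=\bigcap_{\sigma>0}\mathcal C(L;\sigma).$$
This convention accounts for Gaussian links that lie below the noise level but still have positive capacity. By Fano's inequality, every rate in $\mathcal C^+(L)$ is at most $Nb\log p$.

### B. Emulating a Deterministic Network

Let $\mathcal N$ be a network on the same graph as $L$. It may be Gaussian, with fixed or i.i.d. gains, or deterministic, with or without side messages.

We say that one use of $\mathcal N$ *emulates $J$ uses of $L$ with error $\eta$* if the following holds. Each transmit antenna maps $J$ arbitrary inputs of $L$ to one symbol, of modulus at most $1$ in the Gaussian case. With probability at least $1-\eta$, all receive antennas then recover their $J$ outputs of $L$.

**Lemma II.1.** *Suppose that one use of $\mathcal N$ emulates $J$ uses of $L$ with error $\eta\le1/20$. Suppose also that each link $e$ with $\sigma_e>0$, used alone, can carry $c_e>0$ bits per use of $\mathcal N$. Then*
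$$\mathcal C(L;\sigma)\subseteq\Big(\frac1{J(1-\gamma(\eta))}+\sum_{e:\sigma_e>0}\frac{\sigma_e}{c_e}\Big)\mathcal C(\mathcal N),$$
*where $\gamma(\eta)=3\eta+\mathsf H_2(3\eta)$ and $\mathsf H_2$ is the binary entropy function.*

*Proof:* See Appendix A. ∎

Taking $\mathcal N=L$ shows that $\mathcal C^+(L)=\mathcal C(L)$ whenever all the $G_e$ are nonzero.

### C. The Profile of a Channel

Let $X=(X_1,\dots,X_N)$ be indeterminates, one for each link.

**Definition 1.** A sequence $(H_i,\rho_i)$ with $\rho_i\to\infty$ has *profile* $\nu$ if, for every $P\in\mathbb Q[X]$,
$$\nu(P)=\lim_{i\to\infty}\frac{-\log|P(H_i)|^2}{\log\rho_i}$$
exists in $[0,\infty]$.

Since $\mathbb Q[X]$ is countable, every sequence with $\|H_i\|\le\rho_i^{o(1)}$ has a subsequence with a profile. A profile vanishes on nonzero constants and satisfies
$$\nu(PP')=\nu(P)+\nu(P'),\qquad \nu(P+P')\ge\min\{\nu(P),\nu(P')\}.$$
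In particular, $\mathfrak p=\{P:\nu(P)=\infty\}$ is a proper ideal. We call link $e$ *strong* if $\nu(X_e)<1$, and *weak* otherwise.

Consider the polynomials of total degree at most $n$, modulo $\mathfrak p$. The sets $\{\nu\ge t\}$ form a chain of subspaces of this space. A basis $B_1,\dots,B_D$ compatible with the chain satisfies
$$\nu\Big(\sum_kc_kB_k\Big)=\min\{\nu(B_k):c_k\ne0\},\qquad c_k\in\mathbb Q. \tag{2}$$
We call it an *adapted basis in degree $n$*. Its size $D=D(n)$ is the affine Hilbert function of $\mathfrak p$, which is a polynomial in $n$ for large $n$ [22, Ch. 9]. Thus
$$D(n+1)/D(n)\to1. \tag{3}$$

### D. Distance to a Hypersurface

**Lemma II.2.** *Let $P$ be a nonzero polynomial and let $H$ have i.i.d. $\mathcal{CN}(0,1)$ entries. The probability that $H$ is within distance $\delta$ of a zero of $P$ is at most $c_P\delta^2$, where $c_P$ depends only on $P$.*

*Proof:* See Appendix B. ∎

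## III. Equivalence of Gaussian and Deterministic Networks

### A. The Derived Deterministic Network

**Construction III.1.** Fix a profile $\nu$, an integer $n\ge5$ and a prime $p$, and let $m=n^2-n$. Choose adapted bases $B_1,\dots,B_D$ in degree $n$ and $B'_1,\dots,B'_{D'}$ in degree $n+1$. Put
$$\omega_k=\lfloor n^2\nu(B_k)\rfloor,\qquad \omega'_j=\lfloor n^2\nu(B'_j)\rfloor.$$
Add a dummy index $e=0$ with $X_0=h_0=1$. For $0\le e\le N$, write
$$X_eB_k\equiv\sum_jg^e_{jk}B'_j\pmod{\mathfrak p}. \tag{4}$$
After dividing the $B'_j$ by a common denominator, we may assume that the $g^e_{jk}$ are integers. By (2),
$$g^e_{jk}\ne0\ \Longrightarrow\ \nu(B'_j)\ge\nu(X_e)+\nu(B_k). \tag{5}$$

An input is an array of digits $x_{k,s}$, with $1\le k\le D$ and *depth* $0\le s<m$. Digits at other depths are read as zero. Link $e$ produces the digits
$$y_{j,s}=\sum_kg^e_{jk}\,x_{k,\;s-(\omega'_j-\omega_k)}. \tag{6}$$
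By (5), these vanish for $s<0$. Let $G_ex$ consist of the digits with $0\le s<m$. Let $G'_ex$ consist of those with $m\le s<n^2$, which we call guard digits.

The *derived network* $L(\nu,n,p)$ has link matrices $G_e$ modulo $p$, for $1\le e\le N$. Its dimensions are $a=mD$ and $b=mD'$.

Each antenna has thus become a set of virtual antennas, joined by integer multiples of the shift matrices of [3]. We write $\Gamma=\sum_{e=0}^N\sum_{j,k}|g^e_{jk}|$, which does not depend on $p$.

*Example 1:* Take a $2\times2$ link with three gains equal to $1$ and $h_4=1+\rho^{-\delta/2}$, where $0<\delta<1$. It has $2-\delta$ DOF, whereas the model of [3] assigns it one. Here $B_k=(X_4-1)^{k-1}$. The matrix $G_4-G_0$ moves each digit to the next virtual antenna and lowers it by about $\delta n^2$ levels. Its rank is about $(1-\delta)a$, which supplies the missing DOF.

**Lemma III.2.** *If link $e$ is weak, then $G_e=0$. If $e$ is strong or $e=0$, let $s_e=\lceil n^2\nu(X_e)\rceil$. Then $G_e$ is injective over $\mathbb Q$ on inputs supported at depths below $m-s_e$. In particular, $G_0$ is injective.*

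*Proof:* For a weak link, (5) gives $\omega'_j-\omega_k\ge n^2$ whenever $g^e_{jk}\neq0$, so $G_e=0$.

For the second claim, let $x_{k,s}\ne0$ with $s<m-s_e$. Put $t=\omega_k-s$ and $P=\sum_{k'}x_{k',\omega_{k'}-t}B_{k'}$. By (2),
$$n^2\nu(X_eP)<s_e+\omega_k+1\le t+m.$$
By (4) and (6), $X_eP\equiv\sum_jy_{j,\omega'_j-t}B'_j$. Applying (2) again, some $y_{j,\omega'_j-t}$ with $\omega'_j-t<m$ is nonzero. ∎

### B. The Equivalence Theorem

**Theorem III.3.** *Let $(H_i,\rho_i)$ have profile $\nu$. Then $\mathcal C(H_i,\rho_i)/\log\rho_i$ converges to a region $\mathcal D(\nu)$ that depends on the sequence only through $\nu$. Moreover,*
$$\lim_{n\to\infty}\ \limsup_{p\to\infty}\ \operatorname{dist}\Big(\frac{\mathcal C^+(L(\nu,n,p))}{a\log p},\ \mathcal D(\nu)\Big)=0.$$

*Proof (Outline):*

1. We embed about $\log\rho/(a\log p)$ copies of the derived network in one use of the Gaussian network.
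2. The embedding carries deterministic codes to the Gaussian network.
3. The embedded constellation nearly fills the signal space. This lets the derived network simulate any Gaussian code exactly, with short side messages.
4. We remove the side messages by time sharing and pass to the limit.

The details occupy the rest of this section. Fix $n$ and $p$, write $L=L(\nu,n,p)$, and drop the index $i$. Terms $o(1)$ and $O(1)$ refer to $\rho\to\infty$. Put
$$q=\rho^{1/(2n^2)},\qquad J=\Big\lfloor\frac{(1-4/n)\log q^2}{D'\log(4\Gamma p+1)}\Big\rfloor.$$
Then
$$\frac{Ja\log p}{\log\rho}\to\beta:=\Big(1-\frac4n\Big)\Big(1-\frac1n\Big)\frac D{D'}\,\frac{\log p}{\log(4\Gamma p+1)}. \tag{7}$$
Arrays now carry a copy index $l=1,\dots,J$, and $G_e,G'_e$ act on each copy over $\mathbb Z$.

*1) The Embedding:*

**Lemma III.4.** *For all large $\rho$, there are $\mathbb Z$-linear complex-valued maps $\Phi(x)$ and $\Psi(y,y')$ with the following properties. Here $x$ is any input array with entries in $\{0,\dots,p-1\}$, and $0\le e\le N$. The arrays $y$ and $y'$ consist of output digits and guard digits, with integer entries of modulus at most $2\Gamma p$.*

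- *(i) $|\Phi(x)|\le1$ and $|h_e|\le q$.*
- *(ii) $|h_e\Phi(x)-\Psi(G_ex,G'_ex)|\le\rho^{-1/2}$.*
- *(iii) $|\Psi(0,y')|\le q^n\rho^{-1/2}$.*
- *(iv) $|\Psi(y,y')|>q\rho^{-1/2}$ whenever $y\ne0$.*

*Proof:* For numbers $\theta_{l,t}$ in the unit disc, define
$$\Phi(x)=\sum_{l,k}\sum_{s=0}^{m-1}x_{l,k,s}\,\theta_{l,\omega_k-s}\,q^{\omega_k-s-1}B_k(H),$$
$$\Psi(y,y')=\sum_{l,j}\sum_{s=0}^{n^2-1}y_{l,j,s}\,\theta_{l,\omega'_j-s}\,q^{\omega'_j-s-1}B'_j(H),$$
where $y'$ supplies the digits with $s\ge m$.

Note that $\rho^{-1/2}=q^{-n^2}$. Also $|B_k(H)|\le q^{-\omega_k+o(1)}$, and likewise for $B'_j$. A bounded digit at depth $s$ therefore contributes at most $q^{-s-1+o(1)}$, and there are $O(\log\rho)$ digits. Since $|h_e|\le q^{o(1)}$, this proves (i) and (iii).

Multiply $\Phi(x)$ by $h_e$ and apply (4). The result is $\Psi(G_ex,G'_ex)$ plus two kinds of terms. The digits (6) of depth at least $n^2$ contribute at most $q^{-n^2-1+o(1)}$. The finitely many remainders in $\mathfrak p$ contribute less than any power of $\rho$. This proves (ii).

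For (iv), choose the $\theta_{l,t}$ independently and uniformly. Fix $(y,y')$ with $y\ne0$. Let $y_{l,j,s}$ be a nonzero digit of least depth, so that $s<m$, and let $t=\omega'_j-s$. The coefficient of $\theta_{l,t}$ in $\Psi$ is $q^{t-1}P(H)$, where
$$P=\sum_{j'}y_{l,j',\omega'_{j'}-t}B'_{j'}$$
and absent digits are zero. By (2), $n^2\nu(P)<t+s+1$.

The polynomial $P$ belongs to a finite set that does not depend on $\rho$. Hence, for large $\rho$ and all $(y,y')$, the coefficient has modulus at least $q^{-s-2}$. It follows that
$$\Pr\{|\Psi(y,y')|\le q^{1-n^2}\}\le q^{2(3-(n^2-s))}.$$
The number of arrays of least depth $s$ is at most
$$(4\Gamma p+1)^{JD'(n^2-s)}\le q^{2(1-4/n)(n^2-s)}.$$
Since $n^2-s>n$, the product of the two bounds is at most $q^{-2}$. So (iv) fails with probability at most $mq^{-2}$, which is less than $1$ for large $\rho$. ∎

*2) From Deterministic Codes to Gaussian Codes:* Antenna $u$ represents $J$ inputs of $L$ by an array $x_u$ with entries in $\{0,\dots,p-1\}$, and sends $\Phi(x_u)$. For receive antenna $v$, let
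$$(y,y')=\sum_{e=(u,v)}(G_ex_u,G'_ex_u).$$
Its entries have modulus at most $\Gamma p$. By (ii), the received symbol is within $N+|z_v|$ of $\sqrt\rho\,\Psi(y,y')$.

Among arrays with entries so bounded, the receiver picks one whose image under $\sqrt\rho\,\Psi$ is nearest to its observation. By (iv), it finds the correct $y$ whenever $N+|z_v|<q/2$. It then reduces $y$ modulo $p$.

One use of (1) thus emulates $J$ uses of $L$ with error $o(1)$. Every link has positive capacity. Apply Lemma II.1 and let $\sigma\to0$ at fixed $\rho$ to obtain
$$\mathcal C(H,\rho)\supseteq(1-o(1))\,J\,\mathcal C^+(L). \tag{8}$$

*3) From Gaussian Codes to Deterministic Codes:* Assume $p\ge4\Gamma$ and put $p_0=\lfloor p/(2\Gamma)\rfloor$. We use only the $M=p_0^{Ja}$ arrays with entries in $\{0,\dots,p_0-1\}$. For these, the integer outputs have modulus below $p/2$, so they are determined by the outputs of $L$.

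Since $G_0$ is injective, (ii) and (iv) show that the $M$ points $\Phi(\hat x)$ are at least $(q-2)\rho^{-1/2}$ apart. Let $U$ be the union of the discs of radius $\rho^{-1/2}$ around them. For large $\rho$, it has area $\pi M/\rho$ and lies in the disc of radius $2$.

Take any code for the Gaussian network. We simulate each channel use by $J$ uses of $L$ and side messages, with fresh shared randomness. Suppose that the code asks antenna $u$ to send $x\in\mathbb C$.

- **Locating the symbol.** Let $w$ be a Gaussian integer nearest to $x$. The seed provides $\tau_1,\tau_2,\dots$, uniform on the disc of radius $3$. Let $I$ be the first index with $x-w-\tau_I\in U$. Then $I$ is geometric with parameter $M/(9\rho)$, and some array $\hat x$ satisfies
$$|x-w-\tau_I-\Phi(\hat x)|\le\rho^{-1/2}.$$
The antenna sends $\hat x$ through $L$, and hands $(w,I)$ across each of its strong links.

- **Correcting each link.** Put $A_e=\sqrt\rho\,[h_e(w+\tau_I)+\Psi(G_e\hat x,0)]$ for a strong link, and $A_e=0$ for a weak link. Write
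$$\sqrt\rho\,h_ex=A_e+w_e+f_e,$$
with $w_e$ a Gaussian integer and $|f_e|<1$. The transmitter hands $w_e$ across the link. For a strong link, (i)–(iii) give $|w_e|\le q^n+q+2$.

- **Generating the noise.** The seed provides i.i.d. $\mathcal{CN}(0,2)$ proposals for link $e$. The density of $\mathcal{CN}(f_e,1/N)$ is at most $6N$ times the proposal density. By rejection sampling, the transmitter selects a proposal $\zeta_e$ with law $\mathcal{CN}(f_e,1/N)$. It hands over the index, which is geometric with parameter $1/(6N)$.

Because $\Psi$ is linear and $G_e=0$ on weak links, antenna $v$ can compute the sum of the $A_e$ over its incoming links. It therefore knows
$$\sum_{e=(u,v)}(A_e+w_e+\zeta_e)=\sqrt\rho\sum_{e=(u,v)}h_ex_u+\sum_{e=(u,v)}(\zeta_e-f_e).$$
Given the past and the current inputs, the variables $\zeta_e-f_e$ are independent $\mathcal{CN}(0,1/N)$. The receiver adds noise of its own to bring the variance to $1$. The simulated network then has exactly the law (1).

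We now bound the entropy of the side messages. Since $\sum_{s\in\mathbb Z[\mathrm i]}(1+|s|^2)^{-2}<4$, every random Gaussian integer $S$ satisfies
$$\mathsf H(S)\le2+2\,\mathbb E\log(1+|S|^2). \tag{9}$$
By the power constraint and Jensen's inequality, $w$ costs $O(1)$ bits per channel use on average. The index $I$ costs at most $\log(\rho/M)+O(1)$ bits, and the noise index costs $O(1)$. On a strong link, $w_e$ costs at most $\frac1n\log\rho+O(1)$. On a weak link, $\rho|h_e|^2\le\rho^{o(1)}$, so $w_e$ costs $o(\log\rho)$ by (9).

Let $\beta_0=\beta\log p_0/\log p$. We have shown that
$$\mathcal C(H,\rho)\subseteq J\,\mathcal C(L;\sigma/J), \tag{10}$$
where $\sigma_e=(1-\beta_0+\frac1n+o(1))\log\rho$ on strong links and $\sigma_e=o(\log\rho)$ on weak links.

*4) Passing to the Limit:* Take $n$ large enough that $s_e<m$ on all strong links. Take $p$ large enough that reduction modulo $p$ preserves the ranks of the $G_e$. By Lemma III.2, a strong link of $L$ then carries at least $(1-s_e/m)a\log p$ bits per use.

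Fix $\delta>0$. Apply Lemma II.1 with $\mathcal N$ equal to $L$ with side-message budget $\delta$, taking $c_e=\delta$ on weak links. With (7) and (10), this gives
$$\mathcal C(H,\rho)\subseteq(1+\lambda+o(1))\,J\,\mathcal C(L;\delta),\qquad \lambda=\sum_{e\ \rm strong}\frac{1-\beta_0+1/n}{\beta(1-s_e/m)}. \tag{11}$$
As $\delta\to0$, the compact sets $\mathcal C(L;\delta)$ decrease to $\mathcal C^+(L)$, and hence converge to it. From (7), (8) and (11),
$$\limsup_{i\to\infty}\operatorname{dist}\Big(\frac{\mathcal C(H_i,\rho_i)}{\log\rho_i},\frac{\mathcal C^+(L)}{a\log p}\Big)\le\frac{Nb}{a}\max\{1-\beta,\lambda\}. \tag{12}$$

Let $p\to\infty$ and then $n\to\infty$. By (3), the numbers $b/a$, $\beta$ and $\beta_0$ tend to $1$. Also $s_e/m\to\nu(X_e)<1$ on strong links. So the right side of (12) tends to $0$.

The normalized Gaussian regions therefore form a Cauchy sequence. By (12), their limit is also the limit of the normalized deterministic regions, which depend only on $\nu$. This proves Theorem III.3. ∎

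**Corollary III.5.** *For every $\delta>0$, there is a finite set $F$ of polynomials such that $\operatorname{dist}(\mathcal D(\nu),\mathcal D(\nu'))\le\delta$ for any two profiles that agree on $F$.*

*Proof:* Enumerate $\mathbb Q[X]$. If the claim fails, there are profiles $\nu_k,\nu'_k$ that agree on the first $k$ polynomials and whose regions are more than $\delta$ apart. Along a subsequence, both converge pointwise to one function $\nu$.

From a sequence with profile $\nu_k$, pick a term with $\rho\ge k$ whose normalized region is within $1/k$ of $\mathcal D(\nu_k)$. Require also that its first $k$ exponents be within $1/k$ of those of $\nu_k$, in a fixed metric on $[-\infty,\infty]$. These terms form a sequence with profile $\nu$, so $\mathcal D(\nu_k)\to\mathcal D(\nu)$. The same holds for $\nu'_k$, a contradiction. ∎

## IV. Maximum Multiplexing Gain of Arbitrary Networks

### A. Fixed Gains

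**Corollary IV.1.** *For every fixed $H$, the region $\mathcal C(H,\rho)/\log\rho$ converges as $\rho\to\infty$. The limit depends only on the ideal $\{P\in\mathbb Q[X]:P(H)=0\}$.*

*Proof:* Along any sequence $\rho_i\to\infty$, the profile is $\infty$ on this ideal and $0$ elsewhere. Apply Theorem III.3. ∎

For instance, applying a field automorphism of $\mathbb C$ to all the gains leaves the DOF region unchanged. All channels with algebraically independent gains, and hence almost all channels, share one region. We denote it by $\mathcal D$.

### B. Time Variation Adds No Degrees of Freedom

We allow links of unequal strength, so that generalized DOF are covered too. Let $h_e=\rho^{-\alpha_e/2}g_e$ with $0\le\alpha_e<1$. If the $g_e$ are fixed and algebraically independent, the profile is
$$\nu_\alpha(P)=\min\{\langle\mu,\alpha\rangle:\ X^\mu\text{ occurs in }P\}.$$

**Theorem IV.2.** *Let $g$ be drawn independently at each time from a density with $\mathbb E\log(1+\|g\|^2)<\infty$. Let its current value be known to all nodes. Then the capacity region divided by $\log\rho$ converges to $\mathcal D(\nu_\alpha)$. For $\alpha=0$, this region is $\mathcal D$.*

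*Proof:* Fix $n$ and $p$. Call $g$ good at SNR $\rho$ if the conclusions of Lemma III.4 hold for $\nu_\alpha$. Almost every $g$ is good for all large $\rho$, so the probability of a bad slot is $o(1)$. The multipliers $\theta$ can be chosen measurably in $g$ from a countable dense set, since (iv) is an open condition.

Count bad slots as emulation errors. Then (8) holds as before.

For (10), draw the gains from the seed. In a bad slot, ignore $L$ and treat every link as weak. By (9), this adds at most $2\Pr\{\text{bad}\}\log\rho+O(1)=o(\log\rho)$ to each $\sigma_e$. The rest of the proof of Theorem III.3 is unchanged. ∎

### C. The Network over a Prime Field

For a prime $\ell$ and $\xi\in\mathbb F_\ell^N$, let $L_\xi$ be the network $y_v=\sum_{e=(u,v)}\xi_ex_u$ with one symbol per antenna. This is the type of network used in [1].

**Theorem IV.3.** *For every $\varepsilon>0$, there are a nonzero $f\in\mathbb Z[X]$ and an $\ell_0$ such that*
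$$\operatorname{dist}\big(\mathcal C(L_\xi)/\log\ell,\ \mathcal D\big)\le\varepsilon$$
*for every prime $\ell\ge\ell_0$ and every $\xi$ with $f(\xi)\ne0$.*

*Proof:* Use Construction III.1 for algebraically independent gains, with the monomials as bases. All $\omega_k$ and $\omega'_j$ vanish, and $\mathcal C^+(L)=\mathcal C(L)$.

Let $f$ be the product of all nonzero polynomials of degree at most $n+1$ with integer coefficients of modulus at most $2\Gamma p$. Let $J$ be the largest integer with $(4\Gamma p+1)^{Jb}<\ell$. For independent uniform $\theta_{l,s}\in\mathbb F_\ell$, put
$$\Phi(x)=\sum_{l,k,s}x_{l,k,s}\theta_{l,s}B_k(\xi),\qquad \Psi(y)=\sum_{l,j,s}y_{l,j,s}\theta_{l,s}B'_j(\xi).$$
Then $\xi_e\Phi(x)=\Psi(G_ex)$, where $\xi_0=1$.

If $y\ne0$ has entries of modulus at most $2\Gamma p$, then $\Psi(y)$ is uniform, because $f(\xi)\ne0$. By the union bound, some choice of $\theta$ makes all these values nonzero. One use of $L_\xi$ then emulates $J$ uses of $L$ without error, so $\mathcal C(L_\xi)\supseteq J\mathcal C(L)$.

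Conversely, $\Phi$ is injective on the $M=p_0^{Ja}$ arrays with entries in $\{0,\dots,p_0-1\}$. With shifts uniform on $\mathbb F_\ell$, any input can be written as $\tau_I+\Phi(\hat x)$, where $I$ is geometric with parameter $M/\ell$. Sending $\hat x$ through $L$ and $I$ as a side message simulates $L_\xi$ exactly. By Lemma II.1,
$$\mathcal C(L_\xi)\subseteq\Big(J+N\,\frac{\log(\ell/M)+2}{a\log p}\Big)\mathcal C(L).$$

Let $\ell$, then $p$, then $n$ tend to infinity. Both $Ja\log p/\log\ell$ and $\log M/\log\ell$ tend to $1$, and neither depends on $\xi$. Theorem III.3 completes the proof. ∎

A uniformly random $\xi$ satisfies $f(\xi)\ne0$ with probability $1-O(1/\ell)$.

*Example 2: Interference channel.* Ergodic alignment [5] gives each user half a degree of freedom under fast Rayleigh fading. By Theorem IV.2, $(\frac12,\dots,\frac12)\in\mathcal D$. This recovers $K/2$ DOF for every algebraically independent channel, without Diophantine approximation. By Theorem IV.3, the sum rate $(K/2-o(1))\log\ell$ is also achievable, with high probability, over $\mathbb F_\ell$ with random constant gains.

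## V. DMT of Arbitrary Networks

In this section the gains are i.i.d. $\mathcal{CN}(0,1)$ and constant in time.

### A. A Linear DMT

**Theorem V.1.** *If $r\in\mathcal D$ and $0<t<1$, then $d(tr)\ge1-t$. If $r\notin\mathcal D$, then $P_{\rm out}(r,\rho)\to1$. Hence $\mathcal D$ is the MMG region.*

*Proof:* The second claim follows from Corollary IV.1. For the first, fix $0<\alpha<\alpha'<\alpha''<1-t$.

We claim that some finite set $F$ of nonzero polynomials has the following property for large $\rho$. If $\|H\|\le\log\rho$, and $H$ is at distance at least $\rho^{-\alpha/2}$ from the zeros of every $P\in F$, then $tr\log\rho\in\mathcal C(H,\rho)$.

Given the claim, Lemma II.2 and the Gaussian tail bound give $P_{\rm out}(tr,\rho)=O(\rho^{-\alpha})$. Letting $\alpha\to1-t$ then proves the theorem.

Suppose that the claim is false. Then there is a sequence $(H,\rho)$ in outage, with $\|H\|\le\log\rho$, that eventually keeps this distance from the zeros of each nonzero $P\in\mathbb Q[X]$. Pass to a subsequence with a profile $\nu$.

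Let $Q=\lceil\rho^{\alpha'/2}\rceil$, and let $H'$ be a point of $Q^{-1}\mathbb Z[\mathrm i]^N$ nearest to $H$. Restrict $P$ to a complex line through $H$ and $H'$ and factor it. Every root is at distance at least $\rho^{-\alpha/2}$ from $H$, while $\|H'-H\|=o(\rho^{-\alpha/2})$. Thus $P(H')/P(H)\to1$, and $(H',\rho)$ has the same profile $\nu$.

Given $\varepsilon$, take $f$ from Theorem IV.3. The Gaussian integer $Q^{1+\deg f}f(H')$ is nonzero and has norm $\rho^{O(1)}$. Only $O(1)$ primes in $[\frac12\rho^{1-\alpha''},\rho^{1-\alpha''}]$ divide this norm. By the prime number theorem for arithmetic progressions, some prime $\ell\equiv1\pmod4$ in the interval does not.

Identify $\mathbb F_\ell$ with $\mathbb Z[\mathrm i]$ modulo a prime above $\ell$, and let $\xi$ be the reduction of $H'$. Then $f(\xi)\ne0$.

Every residue has a representative $\tilde x$ with $|\tilde x|\le\sqrt\ell$. Let the antennas send $\tilde x_u/\sqrt\ell$ over the channel $H'$. Antenna $v$ receives
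$$\frac{\sqrt\rho}{Q\sqrt\ell}\sum_{e=(u,v)}(Qh'_e)\tilde x_u+z_v.$$
The sum is a Gaussian integer and the factor in front tends to infinity. So this channel emulates one use of $L_\xi$ with error $o(1)$.

Apply Lemma II.1 and Theorem IV.3, and let $\varepsilon\to0$. We obtain $(1-\alpha'')r\in\mathcal D(\nu)$. By Theorem III.3 and $(\star)$, the original sequence is eventually not in outage, a contradiction. ∎

The bound holds with equality for a single link. For the interference channel of Example 2, it gives diversity at least $1-2r$ at multiplexing gain $r<\frac12$ per user, for any number of users.

### B. The Optimal DMT

The method of [2] describes outage by the exponents of suitable coordinates on the channel space. For a general network, we allow all coordinate systems.

**Definition 2.** A *weighted chart* is a pair $(\varphi,w)$ with $w\in\mathbb R_+^N$. Here $\varphi$ is a holomorphic map from a neighborhood of $0\in\mathbb C^N$ to $\mathbb C^N$. It is one-to-one off a null set, and its Jacobian determinant is not identically zero. For a power series $f$, let $\operatorname{ord}_wf$ be the least value of $\langle\mu,w\rangle$ over the monomials $z^\mu$ occurring in $f$. Put
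$$\nu_{\varphi,w}(P)=\operatorname{ord}_w(P\circ\varphi),\qquad A(\varphi,w)=\sum_jw_j+\operatorname{ord}_w\operatorname{Jac}\varphi.$$

Write $\rho^{-w/2}g$ for the vector $(\rho^{-w_j/2}g_j)_j$. For almost every small $g$, the channels $\varphi(\rho^{-w/2}g)$ have profile $\nu_{\varphi,w}$. Indeed, for each $P\neq0$, the terms of least weight in $P\circ\varphi$ form a nonzero holomorphic function.

Define
$$d^*(r)=\inf\{A(\varphi,w):\ r\notin\mathcal D(\nu_{\varphi,w})\}. \tag{13}$$
By Theorem III.3, the regions in (13) are given by linear deterministic networks.

**Theorem V.2.** *For every $r\ne0$ and $\varepsilon>0$,*
$$d^*((1+\varepsilon)r)\le d(r)\le\bar d(r)\le d^*(r).$$
*On each ray from the origin, the outage exponent therefore exists and equals $d^*$ at all but countably many points.*

*Proof:* The last statement follows from the inequalities, since $d^*$ is monotone on each ray.

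*Upper bound.* Let $r\notin\mathcal D(\nu_{\varphi,w})$. By Theorem III.3, for almost every small $g$, the channel $\varphi(\rho^{-w/2}g)$ is in outage for all large $\rho$. On a set of $g$ of positive measure, this holds beyond a common threshold, together with
$$|\operatorname{Jac}\varphi(\rho^{-w/2}g)|^2\ge c\,\rho^{-\operatorname{ord}_w\operatorname{Jac}\varphi}$$
for some $c>0$. The Gaussian density is bounded below on bounded sets. A change of variables gives $P_{\rm out}\ge c'\rho^{-A(\varphi,w)}$ with $c'>0$.

*Lower bound.* Take $F$ from Corollary III.5 with $\delta=\frac\varepsilon3\min\{r_k:r_k>0\}$. We may assume that $F$ contains every $X_e$ and does not contain $0$.

We use Hironaka's theorem [23] in the following form. There are a compact complex manifold $Y$ and a holomorphic map $\pi:Y\to\mathbb P^N$ that is biholomorphic over the part of $\mathbb C^N$ where no member of $F$ vanishes. The preimage of the remaining part is a divisor with normal crossings.

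Thus $Y$ is covered by finitely many closed coordinate polydiscs $\{|z_j|\le1\}$, on each of which
$$P\circ\pi=\text{unit}\cdot z^{\mu(P)}\ \ (P\in F),\qquad \operatorname{Jac}\pi=\text{unit}\cdot z^\kappa,\qquad \frac1{1+\|\pi\|}\asymp|z^\chi|.$$
The exponents are integers, $\chi\ge0$, and $\kappa_j\ge0$ whenever $\chi_j=0$.

We may assume that $d(r)$ is finite. Fix $d'>d(r)$. Channels with $\|H\|>\log\rho$ have probability smaller than any power of $\rho$, so we discard them. For the others, $|z_j|=\rho^{o(1)}$ whenever $\chi_j>0$.

Consider the points of a polydisc with
$$\prod_{j:\chi_j=0}|z_j|^{2(\kappa_j+1)}\le\rho^{-d'}. \tag{14}$$
Under the weight $\prod_{j:\chi_j=0}|z_j|^{2\kappa_j}$, the factors in (14) are independent and uniform on $[0,1]$. The corresponding channels therefore have probability at most $\rho^{-d'+o(1)}$. Hence, along some sequence $\rho\to\infty$, there are channels $H=\pi(z)$ in outage that violate (14).

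Pass to a subsequence that stays in one polydisc, has a profile $\nu$, and has limits $w_j=\lim(-\log|z_j|^2/\log\rho)$. Then $w_j=0$ whenever $\chi_j>0$, and
$$\sum_j(\kappa_j+1)w_j\le d',\qquad \nu(P)=\langle\mu(P),w\rangle\quad(P\in F).$$

Let $z^0_j=0$ if $w_j>0$, and $z^0_j=\frac12$ otherwise. Then $\varphi(z)=\pi(z^0+z)$ defines a weighted chart. It satisfies $A(\varphi,w)\le d'$, and $\nu_{\varphi,w}$ agrees with $\nu$ on $F$.

The sequence is in outage, so $(1+\varepsilon/2)r\notin\mathcal D(\nu)$ by $(\star)$. By the choice of $F$, we get $(1+\varepsilon)r\notin\mathcal D(\nu_{\varphi,w})$. Thus $d^*((1+\varepsilon)r)\le d'$. ∎

## Appendix A: Proof of Lemma II.1

Take a code for $(L;\sigma)$ with length $T$, rate vector $R$ and error probability at most $\delta>0$. Run $k$ independent copies in lockstep. At each of the $T$ steps, $\mathcal N$ must provide $k$ parallel uses of $L$ and deliver the side messages.

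*Uses of $L$.* By the Gilbert–Varshamov bound, there is a linear code over $\mathbb F_p$ of any length $k_1$, with distance greater than $3\eta k_1$ and dimension $k_0\ge(1-\gamma(\eta))k_1-1$. Take the shortest such code with $Jk_0\ge k$.

Each transmit antenna arranges its inputs in $k_0$ groups of $J$, padding with zeros. It encodes them coordinatewise into $k_1$ groups, and sends each group in one use of $\mathcal N$. Since $L$ is linear, the correct outputs form, in each coordinate, the codeword that encodes the desired outputs.

With probability tending to $1$ as $k\to\infty$, at most $\frac32\eta k_1$ uses are in error. All receive antennas then decode correctly.

*Side messages.* In an error-free run, the $k$ copies of $S_{e,t}$ are i.i.d. A fixed-length source code followed by a channel code delivers them in $k(\mathsf H(S_{e,t})/c_e+o(1))$ uses, with vanishing error.

Thus the $k$ copies are run faithfully, with probability tending to $1$, in at most
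$$kT\Big(\frac1{J(1-\gamma(\eta))}+\sum_{e:\sigma_e>0}\frac{\sigma_e}{c_e}+o(1)\Big)$$
uses of $\mathcal N$.

*Errors of the original code.* Protect flow $j$ across the copies by an outer code of length $k$ and distance greater than $4\delta k$. By the Gilbert bound, it can carry $k((1-4\delta)TR_j-1)$ bits. Add independent uniform pads from the seed to its symbols, so that the copies remain independent with uniform messages.

With probability tending to $1$, at most $2\delta k$ copies are in error, and the outer codes correct them. Let $k\to\infty$, and then let $T\to\infty$ and $\delta\to0$. ∎

## Appendix B: Proof of Lemma II.2

Let $P$ have degree $g$. Choose finitely many unit vectors $v_1,\dots,v_s$ such that no nonzero homogeneous polynomial of degree at most $g$ vanishes at all of them. By equivalence of norms, there is a constant $c$ such that every such homogeneous polynomial $R$ satisfies
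$$\sup_{\|v\|=1}|R(v)|\le c\max_i|R(v_i)|.$$

Suppose that none of the polynomials $t\mapsto P(H+tv_i)$ has a root in $|t|\le\kappa\delta$. Let $P_j$ be the part of degree $j$ in the Taylor expansion of $P$ at $H$. Factoring these polynomials gives
$$|P_j(v_i)|\le\binom gj(\kappa\delta)^{-j}|P(H)|.$$
For $\|v\|\le\delta$, it follows that
$$|P(H+v)-P(H)|\le c\big((1+1/\kappa)^g-1\big)|P(H)|<|P(H)|,$$
provided that $\kappa$ is a large enough constant. So $P$ has no zero within $\delta$ of $H$.

For each $i$, condition on the component of $H$ orthogonal to $v_i$. Almost surely, $P$ has at most $g$ zeros on the resulting line. The remaining coordinate of $H$ is $\mathcal{CN}(0,1)$, so it falls within $\kappa\delta$ of one of them with probability at most $g\kappa^2\delta^2$. Take $c_P=sg\kappa^2$. ∎
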